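# Turing instability on arbitrary and random hypergraphs: exact dispersion relation and sharp thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turing's mechanism extends to systems whose units interact in groups, but exact instability conditions have required the Laplacians of the different orders to commute or to combine into a single matrix. In this paper we remove that restriction for two species. On every undirected hypergraph, the unstable modes are non-oscillatory and are counted by the negative eigenvalues of one symmetric matrix. This allows us to determine the instability threshold of random hypergraphs with $N$ nodes. If the mean degrees are bounded, the instability occurs exactly when the diffusion ratio of some order exceeds the classical critical value, whatever the coupling strengths. If they grow like $k\to\infty$, there are $N\mathrm e^{-k(I_0+o(1))}$ unstable modes for an explicit rate $I_0$, and none beyond the threshold $kI_0\sim\log N$. In particular, $\log N$ is the sharp threshold on the mean high-order degree for suppressing an instability of the pairwise couplings.

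## I. Introduction

Ordered spatial motifs appear in many chemical, biological and ecological systems made of identical units. Turing traced their origin to the competition between reaction and transport [1]: an equilibrium that is stable in each unit can be destabilized when an inhibitor spreads sufficiently faster than an activator [2]. On networks, the theory rests on the projection of the perturbation onto the Laplacian eigenvectors, which splits the problem into independent $2\times2$ systems [3,4].

Building on [6,7], Muolo, Gallo, Latora, Frasca and Carletti [5] extended this theory to hypergraphs, where each order of interaction has its own Laplacian and its own diffusion coefficients. They showed that many-body terms can either enhance or suppress the instability. Their analysis covers the *natural coupling*, for which the Laplacians merge into one, and the *regular topologies*, for which they are proportional. General topologies were treated numerically, and the review [8] records the same limitation.

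Later studies have explored patterns on simplicial complexes [9], and the weakly nonlinear regime with diffusion coefficients that do not depend on the order [10]. Non-commuting Laplacians also arise on multiplex networks. There, scholars have used perturbative expansions [11], or have replaced each Laplacian by its diagonal [12], in the spirit of the mean-field theory of [4]. The recent framework of Ritchie [13] avoids such approximations, but it gives explicit conditions only for commuting layers. Erdős–Rényi networks were examined in [14] for a single Laplacian.

The aim of this paper is to treat the general case of [5] analytically. We first obtain an exact dispersion relation for every hypergraph. Its monotonicity lets us turn the degree-based approximation of [12] into two-sided bounds. We then derive explicit and sharp thresholds for random hypergraphs, which to our knowledge are the first for Turing systems with non-commuting random Laplacians. They show that the suppression found in [5] on a lattice cannot occur on large random hypergraphs of bounded mean degree.

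Some of the tools are borrowed. The elimination of the inhibitor is classical for activator–inhibitor equations on continuous domains [15,16], and Theorem 1 is a finite-dimensional instance of the Schur complement methods for block operator matrices [17]. For a single random graph, the spectral role of pendant trees [18] and of extreme degrees [19] is well known.

Section II introduces the model. Section III develops the theory for arbitrary hypergraphs and illustrates it with the Brusselator. Section IV deals with large hypergraphs, going from bounded to diverging degrees. Section V discusses the results and their limits, and the appendices contain three technical lemmas.

## II. Reaction-diffusion equations on hypergraphs

Let us consider the model of [5]. For $i=1,\dots,N$,

$$
\begin{aligned}
\dot u_i&=f_1(u_i,v_i)+\sum_{d=1}^P\sigma_d\sum_{j_1,\dots,j_d}A^{(d)}_{ij_1\dots j_d}\big[h_1^{(d)}(u_{j_1},\dots,u_{j_d})-h_1^{(d)}(u_i,\dots,u_i)\big],\\
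\dot v_i&=f_2(u_i,v_i)+\sum_{d=1}^P\sigma_d\sum_{j_1,\dots,j_d}A^{(d)}_{ij_1\dots j_d}\big[h_2^{(d)}(v_{j_1},\dots,v_{j_d})-h_2^{(d)}(v_i,\dots,v_i)\big].
\end{aligned}\tag{1}
$$

The symmetric tensor $A^{(d)}$ encodes the hyperedges of order $d$, which have $d+1$ nodes. Let $k_i^{(d)}$ be the number of them that contain $i$. For $i\ne j$, let $W^{(d)}_{ij}$ be the number that contain both $i$ and $j$, and put $W_{ii}^{(d)}=0$. We define

$$
\Delta^{(d)}=\operatorname{diag}\big(d\,k_i^{(d)}\big),\qquad K^{(d)}=\Delta^{(d)}-W^{(d)} .
$$

The matrix $K^{(d)}$ is positive semidefinite and annihilates the constant vector $\mathbf 1$. For $d=1,2$, the Laplacians of [5] are $-K^{(d)}$.

Let $(u^*,v^*)$ be a linearly stable equilibrium of the isolated unit, and assume that $u$ is an activator. With derivatives evaluated at the equilibrium, set

$$
\alpha=\partial_uf_1,\qquad\beta=-\partial_vf_2,\qquad\gamma^2=-\partial_vf_1\,\partial_uf_2 .
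$$

The assumptions then read $0<\alpha<\beta$ and $\gamma^2>\alpha\beta$, and we take $\gamma>0$. The linearized diffusion coefficients are

$$
p_d=\sigma_d(d-1)!\sum_{n=1}^d\partial_nh_1^{(d)}(u^*,\dots,u^*),\qquad q_d=\sigma_d(d-1)!\sum_{n=1}^d\partial_nh_2^{(d)}(v^*,\dots,v^*),
$$

and we assume them positive. The ratios $r_d=q_d/p_d$ do not depend on the strengths $\sigma_d$. We write $r=\max_dr_d$.

After multiplying the perturbation of $v$ by $\partial_vf_1/\gamma$, the linearization of Eq. (1) is governed by

$$
\mathcal J=\begin{pmatrix}\alpha-U&\gamma\\-\gamma&-\beta-V\end{pmatrix},\qquad U=\sum_dp_dK^{(d)},\qquad V=\sum_dq_dK^{(d)},\tag{2}
$$

where scalars stand for multiples of the identity. For $\lambda\ge0$, let $n(\lambda)$ be the number of eigenvalues of $\mathcal J$ with real part larger than $\lambda$, counted with algebraic multiplicity. Let $g$ be the largest real part if this is positive, and $g=0$ otherwise. A Turing instability occurs when $n(0)\ge1$.

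We denote by $g_1(X,Y)$ the value of $g$ when $U,V$ are replaced by numbers $X,Y\ge0$. The classical theory [2] gives the largest growth rate available at diffusion ratio $r$:

$$
g^*(r)=\max_{\mu\ge0}g_1(\mu,r\mu)=\begin{cases}0,&r\le r_c,\\[2pt]\dfrac{r\alpha+\beta-2\gamma\sqrt r}{r-1},&r>r_c,\end{cases}\qquad \sqrt{r_c}=\frac{\gamma+\sqrt{\gamma^2-\alpha\beta}}{\alpha}.\tag{3}
$$

## III. Turing theory with non-commuting Laplacians

### A. The exact dispersion relation

In general $U$ and $V$ have no common eigenbasis. Instead of projecting, let us eliminate the inhibitor and consider the symmetric matrix

$$
T(\lambda)=\lambda-\alpha+U+\gamma^2(\lambda+\beta+V)^{-1},\qquad\lambda\ge0.\tag{4}
$$

**Theorem 1.** *Let $U,V$ be any real symmetric positive semidefinite matrices. Every eigenvalue of $\mathcal J$ with non-negative real part is real and semisimple, and $n(\lambda)$ equals the number of negative eigenvalues of $T(\lambda)$. If the $j$-th smallest eigenvalue of $T(0)$ is negative, the $j$-th largest growth rate is the unique positive zero of the $j$-th smallest eigenvalue of $T(\lambda)$. In particular, a Turing instability occurs if and only if*

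$$
\lambda_{\min}\big(U+\gamma^2(\beta+V)^{-1}\big)<\alpha.\tag{5}
$$

*Proof.* Let $(\xi,\eta)$ be an eigenvector whose eigenvalue satisfies $\operatorname{Re}\lambda\ge0$. Then

$$
\lambda|\xi|^2=\xi^*(\alpha-U)\xi+\gamma\,\xi^*\eta,\qquad\lambda|\eta|^2=-\gamma\,\eta^*\xi-\eta^*(\beta+V)\eta .
$$

Adding the real parts gives $\beta|\eta|^2\le\alpha|\xi|^2$, so $|\eta|<|\xi|$. Subtracting the imaginary parts gives $(|\xi|^2-|\eta|^2)\operatorname{Im}\lambda=0$. Hence $\lambda$ is real.

Let $\Sigma=\operatorname{diag}(1,-1)$ in the block form (2), so that $\Sigma\mathcal J$ is symmetric. Suppose that a real eigenvector $w=(\xi,\eta)$ has the form $(\mathcal J-\lambda)w'$. Then $w^\top\Sigma w=\big(\Sigma(\mathcal J-\lambda)w\big)^\top w'=0$, which contradicts $|\eta|<|\xi|$. Hence $\lambda$ is semisimple.

The eigenvalue equations are equivalent to $\eta=-\gamma(\lambda+\beta+V)^{-1}\xi$ and $T(\lambda)\xi=0$. The multiplicity of $\lambda$ is therefore $\dim\ker T(\lambda)$. Moreover,

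$$
\frac{d}{d\lambda}\big[(\lambda+\beta)T(\lambda)\big]=2\lambda+\beta-\alpha+U+\gamma^2V(\lambda+\beta+V)^{-2}\succeq\beta-\alpha>0 .
$$

The ordered eigenvalues of $(\lambda+\beta)T(\lambda)$ are thus continuous and strictly increasing, and they are positive for $\lambda\ge\alpha$. Each one that is negative at a given $\lambda$ vanishes exactly once to the right of $\lambda$, and the others do not vanish there. ∎

We shall often use the scalar version of Eq. (4),

$$
t_\lambda(X,Y)=\lambda-\alpha+X+\frac{\gamma^2}{\lambda+\beta+Y}.
$$

By the case $N=1$ of the theorem, $g_1(X,Y)>\lambda$ if and only if $t_\lambda(X,Y)<0$. Let us observe that $t_\lambda$ is convex and that $t_\lambda(0,0)>0$. For natural coupling and for regular topologies, $U$ and $V$ are proportional. The eigenvalues of $T(\lambda)$ are then values of $t_\lambda$, and one recovers the dispersion relations of [5].

### B. Enhancement and suppression

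Inversion reverses the order of positive definite matrices, so $T(\lambda)$ increases with $U$ and decreases with $V$.

**Corollary 1.** *On every hypergraph:*

*(a) $n(\lambda)$ cannot increase when $U$ increases or $V$ decreases in the positive semidefinite order;*

*(b) $g\le g^*(r)$;*

*(c) a Turing instability occurs as soon as one node satisfies $t_0(U_{ii},Y_i)<0$, where $Y_i=\sum_{j\ne i}\beta w_{ij}/(\beta+w_{ij})$ and $w_{ij}=-V_{ij}$.*

*Proof.* Claim (a) follows from Theorem 1. Since $V\preceq rU$, comparison with the commuting pair $(U,rU)$ gives (b). For (c), $V$ dominates the Laplacian $V_i$ of the star with centre $i$ and weights $w_{ij}$. Eliminating the leaves of the star gives $[(\beta+V_i)^{-1}]_{ii}=1/(\beta+Y_i)$. Hence $T(0)_{ii}\le t_0(U_{ii},Y_i)$. ∎

The effect of a given order can also be read off exactly. If $\lambda>0$ is a simple eigenvalue with eigenvector $w=(\xi,\eta)$, then $\Sigma w$ is a left eigenvector, and

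$$
\frac{\partial\lambda}{\partial\sigma_d}=\frac{p_d}{\sigma_d}\;\frac{r_d\,\eta^\top K^{(d)}\eta-\xi^\top K^{(d)}\xi}{|\xi|^2-|\eta|^2}.
$$

The denominator is positive, so the sign of the numerator decides whether order $d$ enhances or suppresses the mode.

### C. The Brusselator with cubic couplings

For the example of [5] one has $\alpha=b-1$, $\beta=c$ and $\gamma^2=bc$, with $1<b<1+c$. The cubic couplings give $p_d=3\sigma_dD_u^{(d)}$ and $q_d=3\sigma_d(b/c)^2D_v^{(d)}$ for $d=1,2$. The Turing regions obtained there by simulation on a general hypergraph are therefore described exactly by

$$
\lambda_{\min}\big(U+bc\,(c+V)^{-1}\big)<b-1 .
$$

## IV. Large hypergraphs

Let us now turn to the Erdős–Rényi hypergraph with mean degrees $k_1,\dots,k_P$. Each set of $d+1$ nodes is a hyperedge with probability $k_d/\binom{N-1}{d}$, independently of all the others. We write *w.h.p.* for "with probability tending to one as $N\to\infty$".

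### A. Bounded degrees

Recall that for fixed mean degrees with $\sum_dd\,k_d>1$, there is w.h.p. a unique *giant* component, containing a positive fraction of the nodes [20].

**Theorem 2.** *Fix $k_d>0$ and $\sigma_d>0$ for all $d$. For every $0\le\lambda<g^*(r)$ there is $c_0>0$ such that w.h.p. $n(\lambda)\ge c_0N$. Hence $g\to g^*(r)$ in probability, and w.h.p. a Turing instability occurs if and only if $\max_dr_d>r_c$. If $\sum_dd\,k_d>1$, the same holds for the system restricted to the giant component.*

*Proof.* The upper bound on $g$ is Corollary 1(b). Choose an order $d$ with $r_d=r$. The set of $\mu>0$ with $t_\lambda(p_d\mu,q_d\mu)<0$ is open and non-empty. By Lemma 1 in Appendix A, it contains an eigenvalue $\mu$ of the Laplacian $K^{(d)}$ of a finite hypertree $\mathcal G$ of order $d$, with an eigenvector $\phi$ that vanishes at a root node.

Consider a copy of $\mathcal G$ whose non-root nodes belong to no other hyperedge. Extended by zero, $\phi$ satisfies $U\phi=p_d\mu\phi$ and $V\phi=q_d\mu\phi$. It is thus an eigenvector of $T(\lambda)$ with negative eigenvalue. Disjoint copies give orthogonal eigenvectors, so it suffices to find a number of them proportional to $N$.

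If $\mathcal G$ has $h$ nodes, it has $(h-1)/d$ hyperedges. A given set of $h$ nodes therefore forms a component isomorphic to $\mathcal G$ with probability of order $N^{-(h-1)}$, and the expected number of such components is of order $N$. For two disjoint sets these events are independent up to a factor $1+O(1/N)$, because the expected number of hyperedges meeting both sets is $O(1/N)$. Distinct components cannot overlap, so Chebyshev's inequality gives the claim.

For the giant component, write the hypergraph as a union $H'\cup H''$ of independent Erdős–Rényi hypergraphs. Here $H''$ has only hyperedges of order $d$, and its mean degree is so small that $H'$ still has a giant component. By the previous step, $H'$ has linearly many components isomorphic to $\mathcal G$. Given $H'$, each of them has a probability bounded away from zero of meeting exactly one hyperedge of $H''$, made of its root and of $d$ nodes of the giant component of $H'$. These events are again pairwise independent up to a factor $1+O(1/N)$, so w.h.p. linearly many of them occur. ∎

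As an illustration, take the parameters of Fig. 4 of [5], where triangles suppress the instability on a lattice: $b=5.5$, $c=7$, $D_v^{(1)}/D_u^{(1)}=15$ and $D_v^{(2)}/D_u^{(2)}=0.5$. Then $r_2<r_c\approx3.87$ and $r_1\approx9.26$. On a random hypergraph with bounded mean degrees, Eq. (3) gives a growth rate tending to $g^*(r_1)\approx1.32$, for any fixed strength of the triangles.

### B. Mixing topologies

Before letting the degrees grow, we need a deterministic link between modes and degrees. Fix a reference degree $k>0$ and set

$$
\mathbf x_i=\frac1k\big(k_i^{(1)},\dots,k_i^{(P)}\big),\qquad\hat p_d=dk\,p_d,\qquad\hat q_d=dk\,q_d,\qquad\tau_\lambda(\mathbf x)=t_\lambda(\hat p\cdot\mathbf x,\hat q\cdot\mathbf x).
$$

Replacing $U$ and $V$ by their diagonals, as in [12], predicts one mode growing faster than $\lambda$ for each node with $\tau_\lambda(\mathbf x_i)<0$.

We call a hypergraph *$\varepsilon$-mixing on a subspace* $\mathcal E\subset\mathbb R^N$ if, for every $d$, the following inequalities between quadratic forms hold:

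$$
K^{(d)}\preceq\Delta^{(d)}+\varepsilon(\Delta^{(d)}+dk)\ \text{ on }\mathbb R^N,\qquad K^{(d)}\succeq\Delta^{(d)}-\varepsilon(\Delta^{(d)}+dk)\ \text{ on }\mathcal E.\tag{6}
$$

For instance, suppose that each matrix $(\Delta^{(d)})^{-1/2}W^{(d)}(\Delta^{(d)})^{-1/2}$ has all its eigenvalues but the largest in $[-\varepsilon,\varepsilon]$. Then Eq. (6) holds on a subspace of codimension at most $P$, however heterogeneous the degrees are.

Let $x_d^\pm=x_d\pm\varepsilon(x_d+1)$, with $\varepsilon<1$ and $\varepsilon\sum_d\hat q_d<\beta$. We define

$$
\underline\tau_\lambda(\mathbf x)=t_\lambda(\hat p\cdot\mathbf x^-,\hat q\cdot\mathbf x^+),\qquad\overline\tau_\lambda(\mathbf x)=t_\lambda(\hat p\cdot\mathbf x^+,\hat q\cdot\mathbf x^-).
$$

These functions bracket $\tau_\lambda$ and converge to it locally uniformly as $\varepsilon\to0$.

**Theorem 3.** *If the hypergraph is $\varepsilon$-mixing on a subspace $\mathcal E$ of codimension $\ell$, then for all $\lambda\ge0$*

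$$
\#\{i:\overline\tau_\lambda(\mathbf x_i)<0\}-\ell\;\le\;n(\lambda)\;\le\;\#\{i:\underline\tau_\lambda(\mathbf x_i)<0\}+\ell .\tag{7}
$$

*If $\mathcal E=\mathbf 1^\perp$, the upper bound holds without the term $\ell$.*

*Proof.* Put $U^\pm=\operatorname{diag}(\hat p\cdot\mathbf x_i^\pm)$ and $V^\pm=\operatorname{diag}(\hat q\cdot\mathbf x_i^\pm)$. By Eq. (6), $U\preceq U^+$ and $V\preceq V^+$ everywhere, while $U\succeq U^-$ and $V\succeq V^-$ on $\mathcal E$.

For $\xi\in\mathcal E$ it follows that $\xi^\top T(\lambda)\xi\ge\sum_i\underline\tau_\lambda(\mathbf x_i)\xi_i^2$. The negative spectral subspace of $T(\lambda)$ meets $\mathcal E$ in dimension at least $n(\lambda)-\ell$, which proves the upper bound. If $\mathcal E=\mathbf 1^\perp$, that subspace lies entirely in $\mathcal E$, since $T(\lambda)\mathbf 1=t_\lambda(0,0)\mathbf 1$ and $t_\lambda(0,0)>0$.

For the lower bound, let $\xi$ be such that $\zeta=(\lambda+\beta+V)^{-1}\xi$ belongs to $\mathcal E$. These $\xi$ form a subspace of codimension $\ell$, and

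$$
\xi^\top\zeta=2\xi^\top\zeta-\zeta^\top(\lambda+\beta+V)\zeta\le2\xi^\top\zeta-\zeta^\top(\lambda+\beta+V^-)\zeta\le\xi^\top(\lambda+\beta+V^-)^{-1}\xi .
$$

Thus $\xi^\top T(\lambda)\xi\le\sum_i\overline\tau_\lambda(\mathbf x_i)\xi_i^2$ on this subspace. Intersecting it with the vectors supported on $\{i:\overline\tau_\lambda(\mathbf x_i)<0\}$ concludes the proof. ∎

### C. Diverging degrees

Let us now take $k_d=\kappa_dk$, with fixed $\kappa_d>0$ and

$$
k\to\infty,\qquad k=o(N),\qquad k/\log N\to\nu\in[0,\infty].
$$

We keep $\hat p$ and $\hat q$ fixed, which is the usual normalization of the coupling strengths by the mean degree. For $\mathbf x\in[0,\infty)^P$ and $0\le\lambda<g^*(r)$, define

$$
I(\mathbf x)=\sum_d\Big(x_d\log\frac{x_d}{\kappa_d}-x_d+\kappa_d\Big),\qquad I_\lambda=\min\{I(\mathbf x):\tau_\lambda(\mathbf x)\le0\}.\tag{8}
$$

The region $\mathcal R_\lambda=\{\mathbf x\ge0:\tau_\lambda(\mathbf x)<0\}$ is bounded and convex. It is non-empty, since it meets the axis of an order with $r_d=r$. By convexity of $\tau_\lambda$, its closure is $\{\tau_\lambda\le0\}$, so $I_\lambda$ is also the infimum of $I$ on $\mathcal R_\lambda$. For $\lambda\ge g^*(r)$ we already know that $n(\lambda)=0$.

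**Theorem 4.** *Let $0\le\lambda<g^*(r)$. The following hold w.h.p.*

*(a) If $\tau_\lambda(\kappa)<0$, then $n(\lambda)=(1-o(1))N$.*

*(b) If $\nu<\infty$ and $\nu I_\lambda<1$, then $n(\lambda)=N\mathrm e^{-k(I_\lambda+o(1))}$.*

*(c) If $I_\lambda>0$ and $\nu I_\lambda>1$, then $n(\lambda)=0$.*

*Moreover, with the conventions $1/0=\infty$ and $1/\infty=0$,*

$$
g\;\longrightarrow\;\max\big\{g_1(\hat p\cdot\mathbf x,\hat q\cdot\mathbf x):I(\mathbf x)\le1/\nu\big\}\quad\text{in probability}.\tag{9}
$$

*Proof.* By Lemma 2 in Appendix B, for every fixed $\varepsilon>0$ the hypergraph is w.h.p. $\varepsilon$-mixing on $\mathbf 1^\perp$. We can therefore apply Theorem 3, and count nodes with Lemma 3 in Appendix C. Fix a small $\delta>0$.

As $\varepsilon\downarrow0$, the compact sets $F_\varepsilon=\{\underline\tau_\lambda\le0\}$ decrease to $\{\tau_\lambda\le0\}$. Choose $\varepsilon$ such that $I>I_\lambda-\delta$ on $F_\varepsilon$. By Lemma 3 and Markov's inequality, w.h.p.

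$$
n(\lambda)\le\#\{i:\mathbf x_i\in F_\varepsilon\}\le N\mathrm e^{-k(I_\lambda-3\delta)}.
$$

This is the upper bound in (b). Under the assumptions of (c), the right-hand side tends to zero.

For the lower bound, choose $\mathbf x^0\in\mathcal R_\lambda$ with positive coordinates and $I(\mathbf x^0)<I_\lambda+\delta$. Choose a ball $O$ around it and $\varepsilon>0$ such that $\overline\tau_\lambda<0$ on $O$. Then w.h.p. $n(\lambda)\ge Z-1$, where $Z=\#\{i:\mathbf x_i\in O\}$. Lemma 3 gives $\mathbb EZ\ge N\mathrm e^{-k(I_\lambda+2\delta)}$. In case (b) this exceeds a positive power of $N$, while $k=O(\log N)$. The variance bound of Lemma 3 then gives $Z\ge\mathbb EZ/2$ w.h.p., which proves (b). In case (a) we take $\mathbf x^0=\kappa$. Then $\mathbb E(N-Z)=o(N)$, and Markov's inequality together with $n(\lambda)\le N$ concludes.

Let finally $G$ be the right-hand side of Eq. (9). If $0\le\lambda<G$, some point of $\mathcal R_\lambda$ has $I\le1/\nu$. For $\nu=\infty$ this point is $\kappa$, and (a) applies. For $\nu<\infty$, moving it slightly towards $\kappa$ shows that $\nu I_\lambda<1$, and (b) applies. In both cases $g>\lambda$ w.h.p. If $G<\lambda<g^*(r)$, the compact set $\{\tau_\lambda\le0\}$, on which $g_1\ge\lambda$, is disjoint from $\{I\le1/\nu\}$. Then (c) gives $g\le\lambda$ w.h.p. Corollary 1(b) covers $\lambda\ge g^*(r)$. ∎

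Equation (9) is an explicit dispersion law for non-commuting Laplacians. For $\nu=0$ it returns the classical maximum $g^*(r)$, as in Theorem 2. For $\nu=\infty$ it returns the value at the mean degrees. When $r>r_c$ and $I_0>0$, the instability disappears at

$$
k\sim\frac{\log N}{I_0}.\tag{10}
$$

Whatever the number of orders, the constant is a maximum over two real variables:

$$
I_\lambda=\max_{\theta\ge0,\;z>0}\Big\{\theta\big[\lambda-\alpha+2\gamma z-(\lambda+\beta)z^2\big]+\sum_d\kappa_d\Big(1-\mathrm e^{-\theta(\hat p_d-z^2\hat q_d)}\Big)\Big\}.\tag{11}
$$

To see this, note that $\gamma^2/y=\max_{z>0}(2\gamma z-yz^2)$ for $y>0$. Hence $\tau_\lambda$ is the maximum of affine functions $\tau_{\lambda,z}$. The expression in braces is $\min_{\mathbf x}(I+\theta\tau_{\lambda,z})$, which is at most $I_\lambda$. Since $\mathcal R_\lambda\ne\emptyset$, the convex problem (8) has a Lagrange multiplier. Equality holds when $\theta$ is this multiplier and $\tau_{\lambda,z}$ is tangent to $\tau_\lambda$ at the minimizer.

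We can now say when group interactions are able to suppress a pairwise instability.

**Corollary 2.** *Let $P\ge2$, and assume that the links alone are unstable at their mean degree, that is, $t_0(\hat p_1\kappa_1,\hat q_1\kappa_1)<0$. Put $\rho=\lim\sum_{d\ge2}k_d/\log N$. If $\rho<1$, the instability persists w.h.p. for every choice of $\hat p_d,\hat q_d$ with $d\ge2$. If $\rho>1$, it is w.h.p. suppressed once these $\hat p_d$ are all large enough.*

*Proof.* The point $(\kappa_1,0,\dots,0)$ lies in $\mathcal R_0$, so $I_0\le\sum_{d\ge2}\kappa_d$. On the other hand $x_d<\alpha/\hat p_d$ throughout $\mathcal R_0$. Hence $I_0\to\sum_{d\ge2}\kappa_d$ as the $\hat p_d$ with $d\ge2$ tend to infinity. Both claims follow from Theorem 4. ∎

Let us conclude by locating the unstable modes when $0<\nu<\infty$. By Lemma 3 and a union bound, w.h.p. all the $\mathbf x_i$ lie in a fixed bounded set. Lemma 2 then gives $\|W^{(d)}-\mathbb EW^{(d)}\|=o(k)$. A mode $(\xi,\eta)$ with growth rate $\lambda>0$ has $\xi,\eta\perp\mathbf 1$, so $U$ and $V$ act on it as their diagonals, up to an error $o(|\xi|)$. Eliminating $\eta$ gives

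$$
\sum_i\tau_\lambda(\mathbf x_i)^2\,\xi_i^2=o(|\xi|^2).
$$

The mode is thus carried by the nodes whose degrees lie near the hypersurface $\tau_\lambda=0$. This is a high-order counterpart of the localization observed in [4].

## V. Discussion

We have given exact conditions for the Turing instability of the model of [5], with no assumption on the undirected topology or on the relation between the orders. Theorem 1 uses only the symmetry and positivity of $U$ and $V$. It therefore applies equally to weighted hypergraphs and to the static two-species multiplex networks of [12,13].

On random hypergraphs, the competition between orders depends on how the mean degree compares with $\log N$. Well below this scale, the order with the largest diffusion ratio alone decides the onset. Well above it, the orders are averaged, as on a regular topology. In between, the onset is controlled by rare nodes, and a calculation based on mean degrees can predict stability when a positive power of $N$ modes is unstable.

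Our results concern linear stability and do not describe the pattern that is eventually selected. Those on random hypergraphs are asymptotic: the constant $c_0$ in Theorem 2 may be very small, and we have not resolved the window $\nu I_0=1$ or the case of degrees growing at different rates. Cross-diffusion, directed hyperedges and additional species in general destroy the symmetry of $\Sigma\mathcal J$. Finding the analogue of Eq. (9) in those settings is a natural direction for future work.

## Appendix A: Spectra of hypertrees

**Lemma 1.** *Fix $d\ge1$. The eigenvalues of $K^{(d)}$ on finite hypertrees of order $d$ that admit an eigenvector vanishing at some node are dense in $[0,\infty)$.*

*Proof.* Put $s=d+1$ and fix a non-integer $\mu>0$. Given integers $a\ge1$ and $1\le m\le d$, build an infinite hypertree as follows. The root is an *active* node of generation $0$. Each active node of generation $n$ is the parent of $a$ hyperedges. Each of these also contains $m$ active nodes of generation $n+1$ and $d-m$ leaves.

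Assign the value $y_n=(am)^{-n/2}\mathrm e^{\mathrm in\theta}$ to the active nodes of generation $n$. Assign $(y_n+my_{n+1})/(m+1-\mu)$ to the leaves of the hyperedges of which they are parents. The sum of the values on such a hyperedge is $\chi(y_n+my_{n+1})$, where $\chi=(s-\mu)/(m+1-\mu)$. Since

$$
(K\phi)_i=\sum_{e\ni i}\Big(s\phi_i-\sum_{j\in e}\phi_j\Big),
$$

the equation $K\phi=\mu\phi$ holds at the leaves. At the active nodes other than the root it reads

$$
(a+1)s-\mu=\chi\big(a+m+2\sqrt{am}\cos\theta\big).
$$

A real solution $\theta$ exists provided that

$$
|\Phi(m)|\le2\sqrt{am},\qquad\Phi(m)=\big((a+1)s-\mu\big)\frac{m+1-\mu}{s-\mu}-a-m.\tag{A1}
$$

We show that $a$ and $m$ can always be chosen to satisfy this condition.

*Case $\mu<2s$.* Take $a=1$, and put $z=|s-\mu|/s\in(0,1)$ and $\omega=s(1-z^2)$. Condition (A1) becomes $|m+1-\omega|\le2z\sqrt m$.

- If $sz\le2\sqrt d$, then $m=d$ works, because $s-\omega=sz^2$.
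- If $\omega\le2$, then $m=1$ works, because $2-\omega\le2z^2$.
- Otherwise, let $m+1\in[2,s]$ be an integer nearest to $\omega$. It suffices to check that $16z^2m\ge1$, which is clear if $z\ge1/4$. If $z<1/4$, then $m\ge15s/16-3/2\ge3s/16$ and $z^2>4d/s^2\ge2/s$, so it holds again.

*Case $\mu>2s$.* Choose $a\ge2$ such that $ad+1\le\mu<(a+1)d+1$. Then $\Phi(d)=ad+1-\mu\le0$. Since $(\mu-2)/(\mu-s)\ge1$, we also have $\Phi(1)\ge(a+1)d-\mu>-1$. The function $\Phi$ is affine, with slope of modulus

$$
\frac{as}{\mu-s}\le\frac{as}{(a-1)d}\le4 .
$$

The least $m\ge1$ with $\Phi(m)\le2$ therefore satisfies $m\le d$ and $|\Phi(m)|\le2$, which implies (A1).

Now keep this solution on the active nodes of generations $1,\dots,M$ and on the leaves between them, and set it to zero elsewhere. Each generation of active nodes contributes $1$ to the squared norm, so the resulting vector has $|\phi_M|^2\ge M$. The residual $(K-\mu)\phi_M$ is confined to a bounded number of generations at the two ends, and its norm is bounded independently of $M$.

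Cut the hypertree after generation $M+1$, and delete from its Laplacian the row and column of the root. The remaining symmetric matrix has an eigenvalue $\mu'=\mu+O(M^{-1/2})$. Glue two copies of the cut hypertree at their roots, and place the corresponding eigenvector on them with opposite signs. This gives an eigenvector of $K$ with eigenvalue $\mu'$ that vanishes at the root. ∎

## Appendix B: Mixing of random hypergraphs

The next lemma is a qualitative hypergraph version of the concentration of regularized Laplacians [21]. Its proof uses the separation of large and small coordinates familiar from [22].

**Lemma 2.** *In the setting of Section IV C, fix $\varepsilon>0$. Then w.h.p., for all $d$ and all $\xi\in\mathbb R^N$,*

$$
\big|\xi^\top(W^{(d)}-\mathbb EW^{(d)})\xi\big|\le\tfrac\varepsilon2\,\xi^\top(\Delta^{(d)}+dk)\xi .\tag{B1}
$$

*Consequently, the hypergraph is w.h.p. $\varepsilon$-mixing on $\mathbf 1^\perp$.*

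*Proof.* Fix $d$, drop the superscript, and put $s=d+1$. We have $\mathbb EW=\frac{dk_d}{N-1}(\mathbf 1\mathbf 1^\top-1)$, so the second claim follows from the first. Fix $\epsilon\in(0,1)$ and set $\delta=(2\epsilon/\mathrm ed)^2<1$.

*Bounded vectors.* For sign vectors $y,z$, the quantity $y^\top(W-\mathbb EW)z$ is a sum of independent centred variables bounded by $s^2$, with total variance $O(k_dN)$. By Bernstein's inequality [23], its modulus exceeds any fixed multiple of $k_dN$ with probability $\mathrm e^{-\Omega(k_dN)}$. A union bound over the $4^N$ pairs and bilinearity give, w.h.p.,

$$
\max_{y,z\in[-1,1]^N}\big|y^\top(W-\mathbb EW)z\big|=o(k_dN).\tag{B2}
$$

*Small sets.* Let $S$ have $j\le\delta N$ nodes. The number of hyperedges with at least two nodes in $S$ is binomial, with mean at most $dk_dj^2/(2N)$. By the Chernoff bound, it reaches $\epsilon k_dj$ with probability at most

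$$
\Big(\frac{\mathrm edj}{2\epsilon N}\Big)^{\epsilon k_dj}\le\Big(\frac jN\Big)^{\epsilon k_dj/2}.
$$

There are at most $(\mathrm eN/j)^j$ such sets, and $\sum_{j\ge1}(\mathrm e\,\delta^{\epsilon k_d/2-1})^j\to0$. Hence w.h.p. every non-empty set $S$ of at most $\delta N$ nodes contains a node $i$ with

$$
\sum_{l\in S}W_{il}\le s^2\epsilon k_d.\tag{B3}
$$

*General vectors.* Let $|\xi|=1$ and $Q=\xi^\top\Delta\xi$. Define

$$
S=\{i:\xi_i^2>1/(\delta N)\},\qquad S'=\{i:\xi_i^2>1/(\epsilon\delta N)\}\subset S,
$$

so that $|S|\le\delta N$ and $|S'|\le\epsilon\delta N$. By Eq. (B2), the pairs of nodes outside $S'$ contribute $o(k_d)$ to $\xi^\top(W-\mathbb EW)\xi$, uniformly in $\xi$. The pairs meeting $S'$ contribute to $\xi^\top(\mathbb EW)\xi$ at most

$$
\frac{2dk_d}{N-1}\sqrt{|S'|N}\le4dk_d\sqrt\epsilon
$$

in modulus. It remains to bound their contribution to $\xi^\top W\xi$. Such a pair either lies inside $S$ or joins $S'$ to the complement of $S$.

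Remove the nodes of $S$ one at a time using Eq. (B3), and orient each pair away from the node removed first. Every node then has outgoing weight at most $s^2\epsilon k_d$. By the Cauchy–Schwarz inequality,

$$
\sum_{\{i,l\}\subset S}W_{il}|\xi_i\xi_l|\le\sqrt{s^2\epsilon k_d\,Q}.
$$

Equation (B2) also gives $\sum_{i\in S'}\sum_lW_{il}\le2dk_d\epsilon\delta N$. Since $\xi_l^2\le1/(\delta N)$ outside $S$, the same inequality yields

$$
\sum_{i\in S',\,l\notin S}W_{il}|\xi_i\xi_l|\le\sqrt{2d\epsilon k_d\,Q}.
$$

Altogether, the left-hand side of Eq. (B1) is at most $C\sqrt\epsilon\,(Q+k_d)$, where $C$ depends only on $d$. Taking $\epsilon$ small concludes the proof. ∎

## Appendix C: Nodes with atypical degrees

**Lemma 3.** *In the setting of Section IV C, for closed $F\subset[0,\infty)^P$ and open $O\subset(0,\infty)^P$,*

$$
\limsup\tfrac1k\log\mathbb P(\mathbf x_i\in F)\le-\inf_FI,\qquad\liminf\tfrac1k\log\mathbb P(\mathbf x_i\in O)\ge-\inf_OI .
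$$

*If $O$ is bounded, then $Z=\#\{i:\mathbf x_i\in O\}$ satisfies $\operatorname{Var}Z\le Ck\,\mathbb EZ$, with $C$ independent of $N$.*

*Proof.* The degrees of one node at different orders are independent binomial variables, and their success probabilities tend to zero. Hence

$$
\frac1k\log\mathbb E\,\mathrm e^{k\theta\cdot\mathbf x_i}\to\sum_d\kappa_d(\mathrm e^{\theta_d}-1).
$$

The limit is finite and differentiable on $\mathbb R^P$, and its Legendre transform is $I$. The two bounds are then the Gärtner–Ellis theorem [24, Theorem 2.3.6].

Let $Z_i$ be the indicator of $\mathbf x_i\in O$, and let $\pi_e$ be the probability of the hyperedge $e$. Let $Z_i^{e,1}$ and $Z_i^{e,0}$ be the values of $Z_i$ when $e$ is forced to be present or absent. Only the nodes of $e$ are affected by this change, so the Efron–Stein inequality [23] gives

$$
\begin{aligned}
\operatorname{Var}Z&\le(P+1)\sum_i\sum_{e\ni i}\pi_e(1-\pi_e)\,\mathbb E\big(Z_i^{e,1}+Z_i^{e,0}\big)\\
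&\le(P+1)\sum_i\mathbb E\Big[Z_i\sum_d\big(k_i^{(d)}+k_d\big)\Big].
\end{aligned}
$$

When $Z_i=1$ all the degrees of $i$ are $O(k)$, which proves the claim. ∎
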